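\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\alf}[2]{\alpha_{#1\backslash #2}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\di}{\partial i}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Local Bargaining on Trading Networks:\\ Polynomial Convergence and Its Exact Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a trading network every link is a possible deal between two players, and a player may close several deals whose values interact. A Nash bargaining solution is a competitive equilibrium in which the surplus on each link is split equally. We determine the preferences for which players can find such a solution quickly by negotiating with their neighbors.

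We give a local dynamics in which players report their best alternatives and split the difference, subject to a small friction that fades over time. On a network with $m$ links and values bounded by $W$, it comes within $\eps$ of an exact solution, whenever one exists, in $O(m^4\log(mW/\eps))$ rounds. No uniqueness, gap or sparsity condition is needed. The only hypothesis is that valuations are valuated $\Delta$-matroids. This class contains exchange networks, job markets with gross substitutes, and all fully substitutable trading networks.

The class cannot be enlarged. Copies of any one valuation outside it, together with unit-demand players, form networks on which every process that observes values with inverse polynomial noise needs exponential time.
\end{abstract}

\section{Introduction and main results}

Network bargaining theory predicts who trades with whom, and on what terms, from the alternatives that the network gives to each player. Its central solution concept is the balanced outcome, or Nash bargaining solution \cite{Roc,KT}. Kanoria, Bayati, Borgs, Chayes and Montanari \cite{KBBCM} argued that this prediction is credible only if a natural process leads the players to it in polynomial time. They gave such a process for players who close at most one deal, assuming a unique solution with a positive gap.

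Most markets are richer than this. A firm hires several workers who can partly replace one another, and a dealer buys in order to resell. The standard model for such markets is the trading network of Hatfield et al.\ \cite{HKNOW}. Whether bilateral negotiation reaches equilibrium in this model was raised as an open question by Lock et al.\ \cite{Lock}. We study both questions in the following common framework.

Let $G=(V,E)$ be a loopless multigraph with $m\ge1$ links, and let $\di$ be the set of links at player $i$. A deal on link $e$ yields a profit $w_e\in\reals$. Player $i$ has a \emph{valuation} $v_i:2^{\di}\to\reals\cup\{-\infty\}$. A bundle $S\subseteq\di$ is \emph{feasible} if $v_i(S)$ is finite. We assume that $v_i(\emptyset)=0$ and that each link of $\di$ lies in a feasible bundle. Let $W>0$ bound all $|w_e|$ and all finite $|v_i(S)|$. Norms and distances are in the sup-norm throughout.

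A \emph{share vector} $p$ divides the profit of every link $e=(i,j)$ as $p_{ie}+p_{je}=w_e$. Shares may be negative, and the share vectors form an affine space $\cA(w)$. Facing shares $q\in\reals^{\di}$, player $i$ gets utility $u_i(S;q)=v_i(S)+\sum_{e\in S}q_e$ from the bundle $S$. She \emph{demands} the bundles that maximize it, and the maximum is her \emph{earning} $\gamma_i(q)$. Her \emph{surplus} and her \emph{best alternative} on link $e$ are
\begin{equation}\label{eq:surplus}
s_{ie}(q)=\max_{S\ni e}u_i(S;q)-\max_{S\not\ni e}u_i(S;q)\,,\qquad \alf{i}{e}(q)=q_e-s_{ie}(q)\,.
\end{equation}
Thus $\alf{i}{e}$ is the smallest share for which she would accept the deal $e$. It does not depend on $q_e$. Write $p_i=(p_{ie})_{e\in\di}$. A pair $(M,p)$ with $M\subseteq E$ and $p\in\cA(w)$ is a \emph{Nash bargaining (NB) solution} if it meets two requirements.

\smallskip
\noindent\textit{Stability.} Each player $i$ demands $M\cap\di$ at $p_i$. In other words, $(M,p)$ is a competitive equilibrium.

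\smallskip
\noindent\textit{Balance.} For every link $e=(i,j)$ we have $s_{ie}(p_i)=s_{je}(p_j)$. The two players gain equally from a deal that is made, and fall short equally on one that is not.

\smallskip
Our results single out the following valuations.

\begin{definition}
A valuation is a \emph{$\Delta$-valuation} if $|S\sd T|\le2$ whenever, at some shares, $S$ and $T$ are the only two demanded bundles.
\end{definition}

Up to sign, these are the valuated $\Delta$-matroids of Cheung, Chin, Liu and Vinzant \cite{CCLV}. They include the following examples.
\begin{itemize}
\item \emph{Unit demand}, where $v(S)=0$ for $|S|\le1$ and $v(S)=-\infty$ otherwise. Appendix \ref{app:exchange} shows how this gives exactly the NB solutions of \cite{KT,KBBCM}.
\item \emph{Gross substitutes} \cite{KC}. If only $S$ and $T$ are demanded, a small change in the share of any one link of $S\setminus T$ switches the demand from $S$ to $T$. Substitutability therefore forces $|S\setminus T|\le1$, and likewise $|T\setminus S|\le1$; compare \cite{BK}.
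\item \emph{Fully substitutable} preferences in trading networks \cite{HKNOW}. Here $w_e=0$, and the seller's share is the price. These preferences become gross substitutes when the set of sales is replaced by its complement \cite{HKNOW2}, which does not change $|S\sd T|$.
\end{itemize}

\subsection{A dynamics with friction}

The state at time $t$ consists of shares $p^t\in\cA(w)$ and a \emph{friction} $\eta_t>0$. A round has three steps.

First, each player $i$ chooses a lottery over her feasible bundles. If $x_{ie}$ is the probability that her bundle contains $e$, she maximizes
\begin{equation}\label{eq:lottery}
\mathbb{E}\,u_i(S;p_i^t)-\frac{\eta_t}{2}\sum_{e\in\di}x_{ie}^2\,.
\end{equation}
The friction is a small cost of relying heavily on any one deal. By strict concavity the optimal probabilities $x^t_{ie}$ are unique.

Second, she discounts each share by this marginal cost, and tells each neighbor her best alternative at the discounted shares:
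\begin{equation}\label{eq:message}
q^t_{ie}=p^t_{ie}-\eta_t\,x^t_{ie}\,,\qquad \alf{i}{e}^t=\alf{i}{e}(q_i^t)\,.
\end{equation}

Third, the players on each link $e=(i,j)$ move toward Nash's division:
\begin{equation}\label{eq:update}
p^{t+1}_{ie}=(1-\kappa)\,p^t_{ie}+\kappa\Big[\alf{i}{e}^t+\frac12\big(w_e-\alf{i}{e}^t-\alf{j}{e}^t\big)\Big].
\end{equation}
The damping factor $\kappa\in(0,1)$ is fixed. A player uses only her own valuation and shares, and sends one number per link in each round.

It is often convenient to orient each link $e=(i,j)$ and write
\begin{equation}\label{eq:z}
p_{ie}=\tfrac12w_e+z_e\,,\qquad p_{je}=\tfrac12w_e-z_e\,.
\end{equation}
The update then reads $z_e^{t+1}=(1-\kappa)z_e^t+\frac{\kappa}{2}(\alf{i}{e}^t-\alf{j}{e}^t)$. We say that the weights are \emph{misread by at most $\delta$} if, in each round, the players evaluate \eqref{eq:z} with arbitrary weights $w^t$ satisfying $\|w^t-w\|\le\delta$.

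Some ingredient like friction is unavoidable. Join two players by three disjoint paths of length $L$. Give every player unit demand, and set all weights to $1$ and all shares to $1/2$. For odd $L$ there is a perfect matching, and these shares belong to an NB solution. For even $L$ the graph is bipartite with unequal sides, and they are not equilibrium shares. For large $L$ the two graphs have the same neighborhoods of any fixed radius. Hence a deterministic, anonymous local rule that keeps only the shares as its state, and rests at NB solutions, also rests at a non-equilibrium.

\subsection{Main results: Convergence and its boundary}

Stable outcomes need not exist, for instance on a triangle of unit-demand players. To treat all instances together we use the linear program
\begin{equation}\label{eq:LP}
\begin{aligned}
\text{maximize}\quad&\sum_{i\in V}\sum_S\mu_i(S)\,v_i(S)+\sum_{e\in E}w_e\,x_e\,,\\
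\text{subject to}\quad&\sum_{S\ni e}\mu_i(S)=x_e\qquad\forall i\in V,\ e\in\di\,,
\end{aligned}
\end{equation}
where each $\mu_i$ is a lottery over the feasible bundles of $i$. Its dual is to minimize $\Phi(p)=\sum_i\gamma_i(p_i)$ over $\cA(w)$. We call a minimizer \emph{clearing}. By complementary slackness, a feasible $\mu$ is optimal and $p$ is clearing if and only if each $\mu_i$ is supported on bundles demanded at $p_i$.

Let $\cB(w)$ be the closed set of share vectors that are clearing and balanced. If a stable pair $(M,p)$ exists, then $M$ is optimal for \eqref{eq:LP}, so every clearing vector supports $M$. In that case \emph{$\cB(w)$ is exactly the set of share vectors of NB solutions}. Fully substitutable networks always have a stable pair \cite{HKNOW}.

Our first result says that $\cB(w)$ is nonempty and moves slowly with the weights.

\begin{theorem}\label{thm:sensitivity}
Assume that all valuations are $\Delta$-valuations. Then $\cB(w)$ contains a point of norm at most $7mW$. Further, for all $w,w'\in\reals^E$ and all $p\in\cB(w)$,
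\[
\dist\big(p,\cB(w')\big)\le3m\,\|w-w'\|\,.
\]
\end{theorem}

The next theorem is the main result of the paper.

\begin{theorem}\label{thm:convergence}
Assume that all valuations are $\Delta$-valuations and that $\|p^0\|\le W$. Let $N$ be an integer with $N\ge4000\,m^4/(\kappa(1-\kappa))$.
\begin{enumerate}
\item[(a)] If $\eta_t=W2^{-\lfloor t/N\rfloor}$, then $p^t$ converges to a point $p^*\in\cB(w)$, and
\[
\|p^t-p^*\|\le220\,mW\,2^{-\lfloor t/N\rfloor}\,.
\]
\item[(b)] If $\eta_0=W$ and $\eta_{t+1}=(1-\lambda)\eta_t$ with $0<\lambda\le m/N^2$, then $p^t$ converges to a point $p^*\in\cB(w)$, and
\[
\|p^t-p^*\|\le\lambda^{-1}W(1-\lambda)^t\,.
\]
\item[(c)] If $\eta_t=\eta$ is constant, then $\dist(p^t,\cB(w))\le35\,m\eta$ for all $t\ge N\lceil W/\eta\rceil$. This remains true if the weights are misread by at most $m\eta/N$.
\end{enumerate}
\end{theorem}

Part (a) gives accuracy $\eps$ in $O(m^4\log(mW/\eps))$ rounds. Part (b) takes $O(m^7\log(mW/\eps))$ rounds, with a rule that needs no clock and treats the state $(p,\eta)$ in the same way at all times. In both cases the error is the distance to an exact solution, and ties are allowed. The players must agree on upper bounds for $m$ and $W$. As in \cite{KBBCM}, they are myopic rather than strategic.

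The dynamics also finds the trades. Say that $M\subseteq E$ has \emph{gap} $g>0$ if trading exactly $M$ is optimal for \eqref{eq:LP} under all weights $w'$ with $\|w'-w\|\le g$.

\begin{theorem}\label{thm:trades}
Assume that all valuations are $\Delta$-valuations. If $M$ has gap $g$ and $\dist(p,\cB(w))<g/4$, then $M\cap\di$ is the only bundle demanded by $i$ at $p_i$, for every $i$.

In a fully substitutable trading network, add to the weights independent perturbations that are uniform on $[-\xi,\xi]$. Then, with probability at least $1-\beta$, some $M$ has gap $\beta\xi/m^2$.
\end{theorem}

So the market clears exactly after a number of rounds that is logarithmic in $1/g$. For example, take any fully substitutable network with integer valuations, and let each pair break ties with $\xi=1/(2m)$. With probability $1-\beta$, after $O(m^4\log(mW/\beta))$ rounds all players demand the same set of trades. That set is efficient in the unperturbed market, since the perturbation changes welfare differences by at most $1/2$.

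Our last result shows that the hypothesis on valuations cannot be weakened.

\begin{theorem}\label{thm:boundary}
Let $v$ be any valuation that is not a $\Delta$-valuation. There are constants $c,C>0$ such that the following holds for every $k\ge1$. There is a network with at most $Ck$ links and degrees at most $C$, in which every player has valuation $v$ or unit demand. There are weights $w,w'\in(0,C]^E$, both admitting stable pairs, with $\sum_e|w_e-w'_e|\le2^{1-k}$. Yet the earning of a certain player differs by $c$ between any clearing vector for $w$ and any clearing vector for $w'$.

Consequently, suppose that a process, local or not, observes the weights once per round with independent errors uniform on $[-\delta,\delta]$. To find equilibrium earnings within $c/3$, with probability $2/3$ on both instances, it needs at least $\delta2^k/3$ rounds.
\end{theorem}

Theorems \ref{thm:convergence}(c) and \ref{thm:boundary} give a dichotomy for every family of valuations that contains unit demand. If it consists of $\Delta$-valuations, local bargaining reaches any fixed accuracy in polynomial time despite inverse polynomial noise. Otherwise no process does. Some restriction such as noise is needed in the negative part, since a planner with exact data can solve \eqref{eq:LP}.

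\subsection{Related work}

For unit demand, Kleinberg and Tardos \cite{KT} computed NB solutions in polynomial time. Azar et al.\ \cite{Azar} proved that local rebalancing converges once the matching is fixed, and Celis, Devanur and Peres \cite{CDP} bounded its rate on a class of graphs. The dynamics of \cite{KBBCM} needs no fixed matching, and its bound is $O(n^7(W/\sigma+\log(1+\sigma/\eps)))$ for $n$ players and a unique solution with gap $\sigma$. The same authors \cite{BBCKM} later used the Baillon--Bruck estimate to reach an $\eps$-approximate fixed point in $O(W^2/\eps^2)$ rounds, and treated capacity constraints. We take the use of that estimate from them. It bounds the size of a step, which alone does not bound the distance to a solution.

In fully substitutable trading networks, equilibria can be computed centrally in polynomial time \cite{CEV}. Lock et al.\ \cite{Lock} proved that a best-response process converges on forests and on $2$-sparse networks. Finster et al.\ \cite{FGLT} extended this to $3$-sparse networks. They also obtained approximate equilibria on general networks from a price-clock process, analyzed as stochastic subgradient descent. We know of no earlier bilateral negotiation process for general trading networks whose time is polynomial in $m$ and $\log(W/\eps)$, even without the balance requirement. Our dynamics is different from those in these papers, and we do not address the conjecture of \cite{Lock} about their own process.

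Several ingredients are known. Without friction, \eqref{eq:update} is a damped form of max-sum diffusion, which can stop at non-optimal points; see \cite{VW}. It differs from the rule of \cite{KBBCM} in splitting deficits as well as surpluses. The friction is a Moreau regularization, and lowering it gradually resembles $\eps$-scaling in auctions \cite{Ber}. Lemma \ref{lem:twovar} concerns a signed version of max-balancing \cite{SchSch}, for which Schulman and Sinclair \cite{SS} proved related estimates by another method. The rounding in Lemma \ref{lem:approx} follows the optimality criterion for $L^\natural$-convex functions \cite{Mur}. Theorem \ref{thm:boundary} is in the spirit of the maximal domain theorem of Gul and Stacchetti \cite{GS}, and encodes arithmetic in local constraints as Pr\r{u}\v{s}a and Werner do \cite{PW}.

\subsection{Outline of the proof}

The proof of Theorem \ref{thm:convergence} has two steps.

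\smallskip
\noindent{\bf 1.} For $\Delta$-valuations, stability is a system of inequalities in two variables each. Balanced points of such systems are Lipschitz in the data. This gives Theorem \ref{thm:sensitivity}.

\smallskip
\noindent{\bf 2.} With friction $\eta$, a state that moves by less than about $\eta/m$ per round is within $\eta$ of exact clearing shares for nearby weights. By the first step it is then close to $\cB(w)$.

\smallskip
Section \ref{sec:sensitivity} carries out the first step and Section \ref{sec:fixed} the second. Theorems \ref{thm:trades} and \ref{thm:boundary} are proved in Sections \ref{sec:trades} and \ref{sec:boundary}. Until Section \ref{sec:boundary}, all valuations are $\Delta$-valuations.

We now state the second step precisely and deduce convergence. Let $\sT_\eta:\cA(w)\to\cA(w)$ be the map given by the bracket in \eqref{eq:update} with friction $\eta$. One round applies $\sU_\eta=(1-\kappa)\,\mathrm{Id}+\kappa\sT_\eta$.

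\begin{lemma}\label{lem:nonexp}
For all $p,p'\in\cA(w)$ and $\eta,\eta'>0$, we have $\|\sT_\eta p-\sT_{\eta'}p'\|\le\|p-p'\|+|\eta-\eta'|$. Misreading the weights by at most $\delta$ changes the result of a round by at most $\delta/2$.
\end{lemma}

\begin{lemma}\label{lem:near}
Every point of $\cB(w)$ is within $7m\eta$ of a fixed point of $\sT_\eta$.
\end{lemma}

\begin{lemma}\label{lem:approx}
If $\|\sT_\eta p-p\|<\eta/(2m)$, then $\dist(p,\cB(w))\le9m\eta$.
\end{lemma}

We also use the theorem of Baillon and Bruck \cite{BB}; see also \cite{CSV}. If $\sT$ is a nonexpansive self-map of a bounded convex subset $K$ of a normed space, then the iterates $y^{t+1}=(1-\kappa)y^t+\kappa\sT y^t$ satisfy
\begin{equation}\label{eq:BB}
\|\sT y^t-y^t\|\le\frac{\operatorname{diam}K}{\sqrt{\pi\kappa(1-\kappa)\,t}}\,.
\end{equation}

\begin{lemma}\label{lem:epoch}
Write $d(p)=\dist(p,\cB(w))$. For every $p\in\cA(w)$,
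\[
d(\sU_\eta^Np)\le\big(d(p)-20m\eta\big)_++9m\eta\,.
\]
\end{lemma}

\begin{proof}
Join $p$ to a nearest point of $\cB(w)$ by a segment. Let $p'$ be the point on it at distance $\min(d(p),20m\eta)$ from that nearest point. By Lemma \ref{lem:near}, $p'$ lies in a ball of radius $27m\eta$ around a fixed point of $\sT_\eta$. By Lemma \ref{lem:nonexp}, $\sT_\eta$ maps this ball into itself. So \eqref{eq:BB} shows that $y=\sU_\eta^Np'$ satisfies
\[
\|\sT_\eta y-y\|\le\frac{54m\eta}{m^2\sqrt{4000\pi}}<\frac{\eta}{2m}\,.
\]
Lemma \ref{lem:approx} gives $d(y)\le9m\eta$. Finally, $\|\sU_\eta^Np-y\|\le\|p-p'\|=(d(p)-20m\eta)_+$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:convergence})]
Divide time into epochs of $N$ rounds. Put $\bar\eta_k=\eta_{kN}$ and $d_k=d(p^{kN})$. In all three cases $\bar\eta_k/2\le\bar\eta_{k+1}\le\bar\eta_k$.

By Lemma \ref{lem:nonexp}, each round of epoch $k$ differs from an application of $\sU_{\bar\eta_k}$ by at most $m\bar\eta_k/N$. In case (b) this holds because $|\eta_t-\bar\eta_k|\le N\lambda\bar\eta_k$. Since $\sU_{\bar\eta_k}$ is nonexpansive,
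\begin{equation}\label{eq:frozen}
\|p^{kN+r}-\sU_{\bar\eta_k}^r\,p^{kN}\|\le m\bar\eta_k\qquad\text{for }0\le r\le N\,.
\end{equation}
Lemma \ref{lem:epoch} now gives
\[
d_{k+1}\le(d_k-20m\bar\eta_k)_++10m\bar\eta_k\,.
\]
Hence $d_k$ drops by at least $10m\bar\eta_k$ in each epoch until
\begin{equation}\label{eq:tracking}
d_k\le20m\bar\eta_k\,,
\end{equation}
and \eqref{eq:tracking} then holds in all later epochs. By Theorem \ref{thm:sensitivity}, $d_0\le8mW$. So \eqref{eq:tracking} holds for all $k\ge0$ in cases (a) and (b), and for all $k\ge\lceil W/\eta\rceil$ in case (c).

Suppose \eqref{eq:tracking} holds. Then $p^{kN}$ is within $27m\bar\eta_k$ of a fixed point of $\sT_{\bar\eta_k}$ that is within $7m\bar\eta_k$ of $\cB(w)$. The iterates of $\sU_{\bar\eta_k}$ do not move away from this fixed point. By \eqref{eq:frozen}, for $kN\le t\le(k+1)N$,
\[
d(p^t)\le35m\bar\eta_k\,,\qquad\|p^t-p^{kN}\|\le55m\bar\eta_k\,.
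\]
This proves (c). In cases (a) and (b) the $\bar\eta_k$ are summable. So $p^t$ converges to some $p^*\in\cB(w)$, and $\|p^t-p^*\|\le110m\sum_{l\ge k}\bar\eta_l$ for $t$ in epoch $k$. In case (a) the sum is $2\bar\eta_k$. In case (b) it is at most $2\bar\eta_k/(N\lambda)\le4\eta_t/(N\lambda)$, and $N\ge440m$.
\end{proof}

\section{Sensitivity of balanced shares: Proof of Theorem \ref{thm:sensitivity}}
\label{sec:sensitivity}

\subsection{The demand of one player}

We drop the index of the player. Call two feasible bundles $S,T$ \emph{adjacent} if $1\le|S\sd T|\le2$.

\begin{lemma}\label{lem:demand}
Let $S$ be a feasible bundle.
\begin{enumerate}
\item[(a)] $S$ is demanded at $q$ if and only if $u(S;q)\ge u(T;q)$ for all $T$ adjacent to $S$.
\item[(b)] If $S$ is demanded at $q$, then $s_e(q)\ge0$ for $e\in S$ and $s_e(q)\le0$ for $e\notin S$. Further,
\[
|s_e(q)|=\min\big\{u(S;q)-u(T;q)\,:\ T\text{ adjacent to }S,\ e\in S\sd T\big\}\,.
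\]
In particular, the set on the right is nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The shares at which $S$ is demanded form a polyhedron. It has nonempty interior, as one sees by making the shares large on $S$ and very negative elsewhere. It is therefore cut out by those inequalities $u(S;q)\ge u(T;q)$ that define facets.

Take such a $T$, and a point in the relative interior of its facet. Any other bundle $T'\ne S$ demanded at this point is demanded on the whole facet. So $\one_{T'}-\one_S$ is parallel to $\one_T-\one_S$, which forces $T'=T$. Thus only $S$ and $T$ are demanded there, and they are adjacent.

(b) The signs follow from \eqref{eq:surplus}. Move $q_e$ by $t\ge0$, downward if $e\in S$ and upward otherwise. This lowers $u(S;q)-u(T;q)$ by $t$ if $e\in S\sd T$, and leaves it unchanged otherwise. By \eqref{eq:surplus}, $S$ stays demanded exactly when $t\le|s_e(q)|$. By (a), it stays demanded exactly when $t$ is at most the stated minimum.
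\end{proof}

\subsection{Inequalities in two variables}

Consider variables $z_1,\dots,z_m$. Use signed indices $\ell\in\{\pm1,\dots,\pm m\}$, with $z_{-\ell}=-z_\ell$ and $z_0=0$. A \emph{two-variable system} is a finite list of rows
\[
z_\ell+z_k\le c_r\,,\qquad k\neq\pm\ell\,,
\]
where $k=0$ is allowed. We assume that each nonzero signed index occurs in some row. The \emph{slack} of a row is $c_r-z_\ell-z_k$. The \emph{room} $\rho_\ell(z,c)$ is the least slack of a row in which $\ell$ occurs. The \emph{imbalance} is
\[
I(z,c)=\sum_{e=1}^m\big|\rho_e(z,c)-\rho_{-e}(z,c)\big|\,.
\]

\begin{lemma}\label{lem:twovar}
Fix the left sides of a two-variable system.
\begin{enumerate}
\item[(a)] If $I(z,c)=0$, then $z$ maximizes the least slack over $\reals^m$.
\item[(b)] Let $z$ be feasible for $c$, and suppose that some point is feasible for $c'$. Then there is a point $z'$, feasible for $c'$, with $I(z',c')=0$ and
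\[
\|z-z'\|\le2m\big(\|c-c'\|+I(z,c)\big)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma$ be the least slack at $z$, and suppose that all slacks at $y$ exceed $\sigma$. Put $h=z-y$. The set $Z=\{\ell:\rho_\ell(z,c)=\sigma\}$ is nonempty and closed under $\ell\mapsto-\ell$. Choose $\ell\in Z$ minimizing $h_\ell$, so that $h_\ell\le0$.

Take a row with indices $\ell,k$ whose slack at $z$ is $\sigma$. Then $h_\ell+h_k>0$, so $k\neq0$ and $k\in Z$. But then $-k\in Z$ and $h_{-k}<h_\ell$, a contradiction.

\smallskip
(b) \textbf{Step 1: Removing the imbalance.} Let $J\subseteq[0,\infty)$ be the union of the intervals with endpoints $\rho_e(z,c)$ and $\rho_{-e}(z,c)$. Its measure is at most $I(z,c)$. The function $\varphi(s)=s-|J\cap[0,s]|$ is nondecreasing, nonnegative, and constant on each of these intervals.

Change $c$ so that each slack $s$ at $z$ becomes $\varphi(s)$. This moves $c$ by at most $I(z,c)$ and makes the imbalance zero. We may therefore assume $I(z,c)=0$. Put $\delta=\|c-c'\|$.

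\smallskip
\textbf{Step 2: An anchored solution.} Define
\[
F(y)_e=y_e+\tfrac12\big(\rho_e(y,c')-\rho_{-e}(y,c')\big)\,.
\]
The quantity $y_\ell+\rho_\ell(y,c')$ is a minimum of terms $c'_r-y_k$. Hence $F$ is nonexpansive. For $\theta\in(0,1)$, Banach's theorem gives a solution of $y=\theta z+(1-\theta)F(y)$.

Put $h=y-z$, $\rho_\ell=\rho_\ell(z,c)$ and $\rho'_\ell=\rho_\ell(y,c')$. Since $\theta h=(1-\theta)(F(y)-y)$,
\begin{equation}\label{eq:pressure}
h_\ell>0\quad\Longrightarrow\quad\rho'_\ell>\rho'_{-\ell}\,.
\end{equation}
Call the slack of a row \emph{old} at $(z,c)$ and \emph{new} at $(y,c')$. For a row with indices $\ell,k$,
\begin{equation}\label{eq:oldnew}
\big|\,\text{old slack}-\text{new slack}-h_\ell-h_k\,\big|\le\delta\,.
\end{equation}

\smallskip
\textbf{Step 3: The displacements have no large gap.} Sort the numbers $0,|h_1|,\dots,|h_m|$. We claim that consecutive values differ by at most $2\delta$. Suppose instead that $a$ and $a+D$ are consecutive, with $D>2\delta$. Let
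\[
H=\{\ell:h_\ell\ge a+D\}\,,\qquad b=\min_{\ell\in H}\rho'_{-\ell}\,.
\]
By \eqref{eq:pressure}, $\rho'_\ell>b$ for every $\ell\in H$.

Take a row with indices $-\ell_0,k$ and new slack $b$, where $\ell_0\in H$. Then $k\notin H$, so $h_k\le a$. By \eqref{eq:oldnew}, the old slack of this row is at most $b+\delta-D$. Hence $\rho_{\ell_0}=\rho_{-\ell_0}\le b+\delta-D$, and the set
\[
H'=\{\ell\in H:\rho_\ell\le b+\delta-D\}
\]
is nonempty.

Choose $\ell\in H'$ maximizing $h_\ell$, and a row with indices $\ell,k'$ whose old slack is $\rho_\ell$. Its new slack exceeds $b$. By \eqref{eq:oldnew},
\[
b<b+2\delta-D-h_\ell-h_{k'}\,,
\]
so $h_{-k'}>h_\ell$. Thus $k'\ne0$ and $-k'\in H$. Also $\rho_{-k'}=\rho_{k'}\le\rho_\ell$, so $-k'\in H'$. This contradicts the choice of $\ell$ and proves the claim.

\smallskip
\textbf{Step 4: Conclusion.} The claim gives $\|y-z\|\le2m\delta$ for every $\theta$. Let $z'$ be a limit point of $y$ as $\theta\to0$. Then $F(z')=z'$, that is, $I(z',c')=0$. By (a), $z'$ is feasible.
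\end{proof}

\subsection{From inequalities to shares}

Fix a feasible solution $\mu$ of \eqref{eq:LP}. Its \emph{system} consists of the inequalities
\[
u_i(S;p_i)\ge u_i(T;p_i)\qquad\text{for }i\in V,\ \ \mu_i(S)>0,\ \ T\text{ adjacent to }S\,,
\]
written in the variables $z$ of \eqref{eq:z}. The left sides do not depend on $w$. The right sides $c(w)$ satisfy $\|c(w)\|\le3W$ and $\|c(w)-c(w')\|\le\|w-w'\|$.

This is a two-variable system. Indeed, for each link $e=(i,j)$ we can pick bundles in the supports of $\mu_i$ and $\mu_j$ that both contain $e$ or both omit it. By Lemma \ref{lem:demand}(b) each gives a row involving $z_e$, and the two signs are opposite.

\begin{lemma}\label{lem:system}
If $\mu$ is optimal for $w$, the feasible points of its system are exactly the clearing vectors $p$. At such a point,
\[
I(z,c(w))=\sum_{e=(i,j)}\big|s_{ie}(p_i)-s_{je}(p_j)\big|\,.
\]
\end{lemma}

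\begin{proof}
The first statement follows from complementary slackness and Lemma \ref{lem:demand}(a). For the second, fix $e=(i,j)$.

Suppose $x_e\in\{0,1\}$. Then $z_e$ has one sign in all rows of $i$, and the opposite sign in all rows of $j$. By Lemma \ref{lem:demand}(b) the two rooms are $|s_{ie}|$ and $|s_{je}|$. The two surpluses are both nonnegative or both nonpositive, so the rooms differ by $|s_{ie}-s_{je}|$.

Suppose $0<x_e<1$. Then the support of each endpoint has a bundle with $e$ and a bundle without it, so $s_{ie}=s_{je}=0$. By Lemma \ref{lem:demand}(b), the two bundles of $i$ give tight rows in which $z_e$ has opposite signs. Both rooms are therefore zero.
\end{proof}

Lemma \ref{lem:twovar}(b) with $c'=c$ now gives, for every clearing $p$,
\begin{equation}\label{eq:errorbound}
\dist\big(p,\cB(w)\big)\le2m\sum_{e=(i,j)}\big|s_{ie}(p_i)-s_{je}(p_j)\big|\,.
\end{equation}

\begin{proof}[Proof (Theorem \ref{thm:sensitivity})]
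Let $\mu$ be optimal for $w$, so that its system is feasible. Apply Lemma \ref{lem:twovar}(b) with $z=0$, $c=0$ and $c'=c(w)$. We obtain a point of $\cB(w)$ with $\|z'\|\le6mW$, hence of norm at most $7mW$.

The feasible set of \eqref{eq:LP} is a polytope that does not depend on the weights. So the segment from $w$ to $w'$ splits into finitely many closed pieces, each having a single $\mu$ that is optimal on all of it. Across a piece of length $\delta$, Lemmas \ref{lem:twovar}(b) and \ref{lem:system} carry a balanced clearing vector to another one, moving $z$ by at most $2m\delta$. The shares move by at most $2m\delta+\delta/2\le3m\delta$. Summing over the pieces completes the proof.
\end{proof}

\section{Fixed point properties: Proof of Lemmas \ref{lem:nonexp}--\ref{lem:approx}}
\label{sec:fixed}

The objective \eqref{eq:lottery} is concave in the lottery. Its derivative with respect to the probability of $S$ is $u_i(S;p_i-\eta x_i)$. Hence
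\begin{equation}\label{eq:foc}
\text{a lottery is optimal}\iff\text{it is supported on bundles demanded at }q_i=p_i-\eta x_i\,.
\end{equation}
In particular $x_i$ is a subgradient of the convex function $\gamma_i$ at $q_i$. So $q_i$ minimizes $\gamma_i(q)+\|q-p_i\|_2^2/(2\eta)$, and it depends continuously on $p_i$. We also record that, for $e=(i,j)$,
\begin{equation}\label{eq:residual}
(\sT_\eta p-p)_{ie}=\tfrac12(y_{je}-y_{ie})\,,\qquad\text{where}\quad y_{ie}=s_{ie}(q_i)+\eta x_{ie}\,.
\end{equation}

\begin{proof}[Proof (Lemma \ref{lem:nonexp})]
Suppose a continuous map agrees at each point with one of finitely many nonexpansive affine maps. Then it is nonexpansive, as one sees by restricting to a segment. We apply this twice to a fixed player, whose index we drop.

First consider $q\mapsto\alf{i}{e}(q)$. By Lemma \ref{lem:demand}(b), at each point it agrees with one of finitely many functions of the form $\text{const}$ or $\text{const}\pm q_f$. So it is nonexpansive.

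Next consider $p\mapsto q$. Fix $p$ and a bundle $S$ demanded at $q$. Let $\mathcal{T}$ be the set of adjacent bundles that are also demanded there, and put
\[
L=\{d:\ d\cdot(\one_T-\one_S)=0\ \text{ for all }T\in\mathcal{T}\}\,.
\]
For $d\in L$ and small $|t|$, Lemma \ref{lem:demand}(a) shows that $S$ is demanded at $q+td$. So $\gamma$ has slope $d\cdot\one_S$ along this line, and the subgradient $x$ satisfies $d\cdot x=d\cdot\one_S$. Thus $p-\eta\one_S-q=\eta(x-\one_S)$ is orthogonal to $L$.

It follows that $q$ is the orthogonal projection of $p-\eta\one_S$ onto $q+L$. This is the affine space where $S$ ties with all of $\mathcal{T}$, so it depends only on $(S,\mathcal{T})$. Now $L$ is defined by equations $d_e=0$ and $d_e=\pm d_f$. It therefore has a basis of $\{0,\pm1\}$-vectors with disjoint supports. Projection onto $L$ takes signed averages over these supports, and is nonexpansive in the sup-norm. Hence so is $p\mapsto q$.

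Finally, by \eqref{eq:foc}, the shares $p$ with friction $\eta$ give the same $q$ as the shares $p-(\eta-\eta')x$ with friction $\eta'$. Altogether, each message changes by at most $\|p-p'\|+|\eta-\eta'|$. The same bound holds for $(\sT_\eta p)_{ie}=\frac12(w_e+\alf{i}{e}-\alf{j}{e})$. Misreading the weights changes the perceived shares, and hence the messages, by at most $\delta/2$.
\end{proof}

\begin{proof}[Proof (Lemma \ref{lem:near})]
Let $(\mu,x)$ maximize the objective of \eqref{eq:LP} minus $\eta\sum_ex_e^2$. By the first-order condition, it is optimal for \eqref{eq:LP} with weights $\widehat w=w-2\eta x$. Given $p^*\in\cB(w)$, Theorem \ref{thm:sensitivity} provides $q\in\cB(\widehat w)$ with $\|q-p^*\|\le6m\eta$.

Put $p_{ie}=q_{ie}+\eta x_e$. Then $p\in\cA(w)$ and $\|p-p^*\|\le7m\eta$. Each $\mu_i$ is supported on bundles demanded at $q_i$. By \eqref{eq:foc}, it is an optimal lottery at $p_i$, with discounted shares $q_i$. Since $q$ is balanced, $y_{ie}=y_{je}$ on every link. By \eqref{eq:residual}, $p$ is a fixed point.
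\end{proof}

\begin{proof}[Proof (Lemma \ref{lem:approx})]
By \eqref{eq:residual}, $|y_{ie}-y_{je}|<\eta/m$ on every link. By \eqref{eq:foc}, $s_{ie}(q_i)>0$ implies $x_{ie}=1$, and $s_{ie}(q_i)<0$ implies $x_{ie}=0$. So $\eta x_{ie}$ is the point of $[0,\eta]$ nearest to $y_{ie}$, and $s_{ie}(q_i)$ is the remainder. Both are $1$-Lipschitz functions of $y_{ie}$. Therefore
\begin{equation}\label{eq:almost}
\sum_{e=(i,j)}|x_{ie}-x_{je}|<1\,,\qquad\sum_{e=(i,j)}\big|s_{ie}(q_i)-s_{je}(q_j)\big|<\eta\,.
\end{equation}
The discounted shares $q$ lie in $\cA(\widehat w)$, where $\widehat w_e=w_e-\eta(x_{ie}+x_{je})$. We claim that $q$ is exactly clearing for $\widehat w$.

Take a direction $d$ with $d_{ie}=-d_{je}$ on every link. For each $i$ choose a bundle $S_i$ that is demanded at $q_i+td_i$ for all small $t\ge0$. The derivative of $\Phi$ at $q$ in the direction $d$ is then
\[
\Lambda(d)=\sum_i\sum_{e\in S_i}d_{ie}\,.
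\]
Since $\Phi$ is convex, it suffices to show that $\Lambda(d)\ge0$. For $\theta>0$, let $d^\theta_{ie}$ be the sign of $d_{ie}$ if $|d_{ie}|\ge\theta$, and $0$ otherwise. Then $d=\int_0^\infty d^\theta\,\mathrm{d}\theta$.

By Lemma \ref{lem:demand}(a), $S_i$ stays demanded along a direction $d'$ exactly when $d'$ satisfies certain inequalities of the forms $\pm d'_{ie}\le0$ and $\pm d'_{ie}\pm d'_{if}\le0$. Such inequalities are preserved when one odd nondecreasing function is applied to all coordinates. Hence $S_i$ also stays demanded along $d^\theta$. So $S_i$ maximizes $\sum_{e\in S}d^\theta_{ie}$ among the bundles $S$ demanded at $q_i$. Averaging over the lottery of $i$, and using \eqref{eq:almost},
\[
\Lambda(d^\theta)\ge\sum_i\sum_{e\in\di}d^\theta_{ie}\,x_{ie}\ge-\sum_{e=(i,j)}|x_{ie}-x_{je}|>-1\,.
\]
But $\Lambda(d^\theta)$ is an integer, so it is nonnegative. Integrating over $\theta$ proves the claim.

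By \eqref{eq:errorbound} and \eqref{eq:almost}, $q$ is within $2m\eta$ of $\cB(\widehat w)$. Since $\|\widehat w-w\|\le2\eta$, Theorem \ref{thm:sensitivity} places it within $8m\eta$ of $\cB(w)$. Finally, $\|p-q\|\le\eta$.
\end{proof}

\section{Finding the trades: Proof of Theorem \ref{thm:trades}}
\label{sec:trades}

Let $M$ have gap $g$, and consider its system. Obtain $w'$ from $w$ by subtracting $g$ on $M$ and adding $g$ elsewhere. Since $M$ is optimal for $w'$, some $z$ is feasible for $c(w')$.

Return from $w'$ to $w$ with $z$ fixed. The shares rise by $g/2$ on $M$ and fall by $g/2$ elsewhere, so every slack grows by at least $g/2$. By Lemmas \ref{lem:twovar}(a) and \ref{lem:system}, all slacks at any point of $\cB(w)$ are then at least $g/2$.

If $\dist(p,\cB(w))<g/4$, all slacks at $p$ are therefore positive. By Lemma \ref{lem:demand}(a), $p_i$ is interior to the region where $M\cap\di$ is demanded. No other bundle can tie with $M\cap\di$ at such a point.

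The second statement is the isolation argument of \cite{MVV}. Consider the best welfare of a set of trades containing $e$, minus the best welfare of a set not containing $e$. This difference equals $w_e-\tau_e$, where $\tau_e\in\reals\cup\{+\infty\}$ does not depend on $w_e$. With probability at least $1-\beta$, we have $|w_e-\tau_e|\ge\beta\xi/m$ for every $e$.

On this event the best set $M$ beats every other set by at least $\beta\xi/m$. It therefore remains best when the weights move by at most $\beta\xi/m^2$. Full substitutability is unaffected by adding weights, so a stable pair exists for all weights \cite{HKNOW}. A best set of trades is thus always optimal for \eqref{eq:LP}. \qed

\section{Other valuations: Proof of Theorem \ref{thm:boundary}}
\label{sec:boundary}

Let $v$ be defined on the subsets of $A$. By assumption there are shares $q^*$ at which exactly two bundles $S,T$ are demanded, with $|S\sd T|\ge3$. Choose $c\in(0,1]$ so that no other bundle is demanded within distance $c$ of $q^*$. If $S$ is demanded at $q$, then
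\begin{equation}\label{eq:facet}
\sum_{a\in S\setminus T}(q_a-q^*_a)-\sum_{a\in T\setminus S}(q_a-q^*_a)\ge0\,.
\end{equation}
The converse holds when $\|q-q^*\|\le c$.

Put $L=2+\|q^*\|$. We build a network together with a set $M$ of links. All players have unit demand unless stated otherwise. For each part of the construction we note what stability of $(M,p)$ implies.

\paragraph{Variables.} A variable is a pair of players, called \emph{terminals}, joined by a link of $M$ with weight $2L$. They earn $L+\xi$ and $L-\xi$ for some $\xi$. We call $\xi$ and $-\xi$ their \emph{values}.

\paragraph{Constants.} To pin a variable to a number $\zeta\in[0,c]$, join each terminal to a new player by a link outside $M$. Give these links the weights $L+\zeta$ and $L-\zeta$. The new players earn $0$, so stability forces $\xi=\zeta$.

\paragraph{Inequalities.} Add a player with valuation $v$, whose links are indexed by $A$. Give link $a$ the weight $L+q^*_a$, and let $q_a$ be her share of it. For each $a$ choose a terminal, with value $\zeta_a$.
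\begin{itemize}
\item If $a\notin S$, link $a$ goes directly to the terminal and is not in $M$. The terminal's share of it is at most $L+\zeta_a$. So $q_a\ge q^*_a-\zeta_a$.
\item If $a\in S$, link $a$ is in $M$ and goes to a new player, the \emph{relay}. The relay is joined to the terminal by a link of weight $2L$ outside $M$, and so earns at least $L-\zeta_a$. So $q_a\le q^*_a+\zeta_a$.
\end{itemize}
By \eqref{eq:facet}, stability implies $\sum_{a\in S\sd T}\zeta_a\ge0$. Fix three elements of $S\sd T$, and for every other $a\in A$ use a fresh variable pinned to $0$. We can thus require any three values to have a nonnegative sum.

\paragraph{Doubling.} Take variables $\xi_0,\dots,\xi_k$, and pin $\xi_0$ to $\zeta$. For $r=1,\dots,k$ impose
\[
\xi_r-\xi_{r-1}-\xi_{r-1}\ge0\,,\qquad-\xi_r+\xi_{r-1}+\xi_{r-1}\ge0\,.
\]
The network has $O(k)$ links, bounded degrees and bounded positive weights. If $(M,p)$ is stable, then $\xi_r=2^r\zeta$ for all $r$.

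Conversely, let $0\le\zeta\le c2^{-k}$ and put $\xi_r=2^r\zeta$. Give each terminal, on each of her links, the share $L$ plus her value. Give each relay $L-\zeta_a$ on both of her links. The players used for pinning then have share $0$. Every unit-demand player demands her part of $M$. Each player with valuation $v$ has $\|q-q^*\|\le c$ and satisfies \eqref{eq:facet} with equality, so she demands $S$. Hence a stable pair $(M,p)$ exists, and \emph{every} clearing vector supports $M$.

Let $w$ and $w'$ be the weights for $\zeta=0$ and $\zeta=c2^{-k}$. They differ on two links, by $c2^{-k}$ on each. The terminal with value $\xi_k$ earns $L$ at every clearing vector for $w$, and $L+c$ at every clearing vector for $w'$. This proves the first statement.

For the second, the observations made in $t$ rounds under $w$ and under $w'$ have total variation distance at most
\[
\frac{t}{2\delta}\sum_e|w_e-w'_e|\le\frac{t\,2^{-k}}{\delta}\,.
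\]
An estimate within $c/3$ distinguishes the two instances. Success with probability $2/3$ on both requires this distance to be at least $1/3$. \qed

\appendix

\section{Exchange networks as a special case}
\label{app:exchange}

In an exchange network \cite{KT,KBBCM} the graph is simple and the weights are positive. An outcome is a matching $M$ with earnings $\gamma\ge0$, where matched players divide the weight of their link and unmatched players earn $0$. It is stable if $\sigma_e=\gamma_i+\gamma_j-w_e\ge0$ for every link $e=(i,j)$. It is balanced if the quantity
\begin{equation}\label{eq:KT}
\gamma_i-\max_{k\ne j}\,(w_{ik}-\gamma_k)_+
\end{equation}
is symmetric in $i$ and $j$ for every $(i,j)\in M$. Here $k$ runs over the neighbors of $i$, and an empty maximum is $0$.

Give all players unit demand. To represent the option of staying out, join each of them by a link of weight $0$ to a new unit-demand player of her own.

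\begin{proposition}
Suppose the exchange network has a stable outcome. Then the earnings of the original players at the points of $\cB(w)$ are exactly the earnings in its stable and balanced outcomes.
\end{proposition}

\begin{proof}
Let $(M,\gamma)$ be a stable outcome, and give the new players earning $0$. Define shares on all links, old and new, by
\begin{equation}\label{eq:embed}
p_{ie}=\gamma_i-\sigma_e/2\,.
\end{equation}
Then $(M,p)$ is stable in our sense, with earnings $\gamma$. On a link $e\notin M$, both surpluses equal $-\sigma_e/2$. On a link $e=(i,j)\in M$, the new link at $i$ has $\sigma=\gamma_i$, and so
\[
s_{ie}(p_i)=\frac12\min\Big\{\gamma_i\,,\ \min_{k\ne j}\sigma_{ik}\Big\}\,.
\]
This is half of \eqref{eq:KT}. Hence $p$ is balanced if and only if $(M,\gamma)$ is.

Conversely, take $p\in\cB(w)$ with earnings $\gamma$. The matching $M$ above belongs to a stable pair, so $p$ supports it. Thus $p_{ie}=\gamma_i$ on $M$, unmatched players earn $0$, and $p_{ie}\le\gamma_i$ on all links. So $(M,\gamma)$ is a stable outcome.

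On a link $e\notin M$ we have $s_{ie}(p_i)=p_{ie}-\gamma_i$, and balance forces \eqref{eq:embed}. Therefore $p$ is the share vector constructed from $(M,\gamma)$, and this outcome is balanced.
\end{proof}

\end{document}
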